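# A short proof of the Katsoulis–Laca–Sehnem nuclearity theorem for product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis, Laca and Sehnem gave conditions under which the gauge fixed-point algebra $B$ of the Toeplitz algebra of a product system is nuclear exactly when the coefficient algebra $A$ is. Their proof builds $B$ by extensions and an inductive limit from subalgebras indexed by constructible right ideals. We give a proof that does not decompose $B$. The hypotheses imply that every element of $B$ is a norm limit of $A$-valued step functions on the monoid. It follows that $A$ and $B$ have the same image in every irreducible representation of $B\otimes_{\max}D$, for any C\*-algebra $D$, and nuclearity follows. The method also gives short proofs of their exactness theorem and their applications, with fewer hypotheses.

## 1. Introduction

### Setting

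Let $P$ be a submonoid of a discrete group $G$. Let $E=(E_p)_{p\in P}$ be a product system with coefficient algebra $A=E_e$ [6]. Thus each $E_p$ is a right Hilbert $A$-module with a nondegenerate left action $\varphi_p$ of $A$. An associative multiplication, extending the module actions, identifies the correspondences $E_p\otimes_AE_q$ and $E_{pq}$. We do not assume that $A$ is unital or separable. Square brackets denote closed linear spans.

Each $\xi\in E_p$ acts on the Fock module $\bigoplus_{s\in P}E_s$ by $L_\xi\zeta=\xi\zeta$. The adjoint $L_\xi^*$ kills $E_s$ for $s\notin pP$, and $L_\xi^*(\eta\zeta)=\langle\xi,\eta\rangle\zeta$ for $\eta\in E_p$. We identify $a\in A$ with $L_a$. The *Toeplitz algebra* $\mathcal T=\mathcal T_\lambda(E)$ is the C\*-algebra generated by the $L_\xi$. For any subset $S\subseteq P$, let $Q_S$ be the projection onto $\bigoplus_{s\in S}E_s$.

A *word* is a tuple $\alpha=(p_1,\dots,p_{2k})$ in $P$ with $k\ge1$. Its *degree* is $p_1^{-1}p_2\cdots p_{2k-1}^{-1}p_{2k}\in G$, and it is *neutral* if its degree is $e$. A *monomial of type $\alpha$* is a product
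$$L_{\xi_1}^*L_{\xi_2}\cdots L_{\xi_{2k-1}}^*L_{\xi_{2k}},\qquad \xi_i\in E_{p_i}.$$
Let $I(\alpha)$ be the closed span of these products. The monomials span a dense subalgebra of $\mathcal T$, and the fixed-point algebra of the gauge coaction is
$$B=\mathcal T^G=[\,I(\alpha):\alpha\text{ neutral}\,]\supseteq A .$$
A monomial of degree $g$ maps $E_s$ into $E_{gs}$, read as $0$ if $gs\notin P$. In particular, **every $Q_S$ commutes with $B$**.

A *representation* $\psi$ of $E$ in a C\*-algebra is a multiplicative map, linear on each fibre, with $\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$ for $\xi,\eta$ in the same fibre. It is *Fock covariant* if some \*-homomorphism on $B$ sends each neutral monomial to the corresponding monomial in $\psi$ [9, Definition 2.1]. Let $\mathcal T_u$ be the C\*-algebra generated by the universal Fock covariant representation $t$. Let $\Lambda\colon\mathcal T_u\to\mathcal T$ be the canonical surjection.

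Two more definitions are needed to state the hypotheses. First, the *constructible right ideal* of $\alpha$ is
$$K(\alpha)=\{s\in P:\ p_{2i-1}^{-1}p_{2i}\cdots p_{2k-1}^{-1}p_{2k}\,s\in P\text{ for }1\le i\le k\}.$$
A monomial of type $\alpha$ kills $E_s$ unless $s\in K(\alpha)$. Second, write $\tilde\alpha$ for the reverse of $\alpha$. Let $\Sigma$ be the smallest set of words that contains every $\tilde\alpha\alpha$ and is closed under concatenation and under $\beta\mapsto\tilde\alpha\beta\alpha$ for every word $\alpha$. This set is called $\langle\mathcal W_{\rm sym}\rangle$ in [9].

**Theorem 1** (Katsoulis–Laca–Sehnem [9, Theorem 5.5]). *Assume:*

* **(H1)** *$\varphi_p(A)\supseteq\mathbb K(E_p)$ for every $p\in P$.*
* **(H2)** *For every neutral word $\alpha$ with $S=K(\alpha)\neq\emptyset$,*
$$I(\alpha)\subseteq[\,bQ_S:\ b\in I(\beta),\ \beta\in\Sigma,\ K(\beta)\supseteq S\,].$$

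*Then $A$ is nuclear if and only if $B$ is nuclear. If $G$ is amenable, then $\Lambda$ is an isomorphism, and both conditions are equivalent to nuclearity of $\mathcal T$.*

Condition (H2) is condition (5.4) of [9], written one word at a time. It makes no difference whether it is imposed for $S=P$. In that case $e\in K(\alpha)$, and multiplying out a monomial from the right shows that $I(\alpha)\subseteq A$.

### Previous work

Katsura [10] proved that $A$ is nuclear if and only if $\mathcal T$ is when $P=\mathbb N$. Kakariadis, Katsoulis, Laca and Li [7] treated compactly aligned systems over right LCM monoids. Theorem 1 requires neither compact alignment nor the right LCM property.

The proof in [9] works with the *cores* $I(S)=[\,I(\alpha):\alpha\text{ neutral},\ K(\alpha)=S\,]$ and has four stages.

1. The cores are C\*-algebras and satisfy $I(R)I(S)\subseteq I(R\cap S)$ (Lemma 2.2).
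2. By induction, their sums over finite $\cap$-closed families are C\*-algebras, built by successive extensions. Their inductive limit is $B$, so $B$ is nuclear if the cores are (Lemma 2.5, Theorem 4.8).
3. Each core is a quotient of an ideal of $A$ (Lemma 5.2, Proposition 5.3).
4. The amenable case follows from the theory of Fell bundles [5].

More recently, Kakariadis and Paraskevas [8, Theorems A and C] studied arbitrary product systems with $G$ amenable. They showed that $\mathcal T$ is exact if and only if all cores are exact, and nuclear if and only if all cores embed nuclearly in $B$. They also gave a system over $\mathbb N^2$ with $A=\mathbb C$ and $\mathcal T$ not exact, so Theorem 1 needs some hypothesis. Their method also assembles $B$ from the cores, using gluing theorems. We know of no earlier proof of Theorem 1 that avoids this decomposition.

### What is new

We use the C\*-algebra generated by the $A$-valued step functions on $P$:
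$$C=[\,aQ_S:\ a\in A,\ S\subseteq P\text{ an arbitrary subset}\,].$$
Two identities show that (H1) and (H2) imply $B\subseteq C$ (Lemma 2). The main new point is that **the inclusions $A\subseteq B\subseteq C$ alone transfer nuclearity between $A$ and $B$** (Lemma 3).

Stages 1 and 2 therefore disappear, and stage 3 reduces to the two identities, with no need to compute any $K(\beta)$. To compare $A$ and $B$, the proof in [9] uses permanence of nuclearity under ideals, quotients, extensions and inductive limits. We use only quotients. For completeness, we replace stage 4 by a standard direct argument (Lemma 4).

Section 2 is the entire proof and uses no result of [8] or [9]. Section 3 contains further consequences.

### Standard facts

A C\*-algebra $N$ is nuclear if the maximal and minimal norms agree on the algebraic tensor product $N\odot D$ for every C\*-algebra $D$. Equivalently, each $N\odot D$ has a unique C\*-norm. Besides the basic properties of these norms [1, Chapter 3], the proof uses three textbook facts.

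* Quotients of nuclear C\*-algebras are nuclear (Choi–Effros [3]; see [1, §9.4]).
* The range of a conditional expectation on a nuclear C\*-algebra is nuclear [1, §10.1].
* If $G$ is amenable, then $\lambda_g\mapsto1$ defines a character of $C_r^*(G)$ [1, Theorem 2.6.8].

## 2. Proof of Theorem 1

**Lemma 2.** *Conditions (H1) and (H2) imply $B\subseteq C$.*

*Proof.* Let $\xi,\eta\in E_p$ and $S\subseteq P$, and let $a\in A$ or $a=1$. By (H1) there is $c\in A$ with $c\zeta=\xi a\langle\eta,\zeta\rangle$ for all $\zeta\in E_p$. Then
$$L_\xi(aQ_S)L_\eta^*=c\,Q_{pS},\qquad L_\xi^*(aQ_S)L_\eta=\langle\xi,a\eta\rangle\,Q_{P\cap p^{-1}S}.\tag{1}$$
In the first identity, both sides vanish on the fibres outside $pS$. Both send $\zeta\omega$ to $\xi a\langle\eta,\zeta\rangle\omega$ when $\zeta\in E_p$, $\omega\in E_s$ and $s\in S$. The second identity follows from $Q_SL_\eta=L_\eta Q_{P\cap p^{-1}S}$.

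So the operations $x\mapsto L_\xi xL_\eta^*$ and $x\mapsto L_\xi^*xL_\eta$, with $\xi,\eta$ in a common fibre, map $C\cup\{1\}$ into $C$. Applying such operations alternately produces every monomial of type $\tilde\alpha\alpha$ from $1$, and every monomial of type $\tilde\alpha\beta\alpha$ from one of type $\beta$. Since $C$ is also closed under products, $I(\beta)\subseteq C$ for all $\beta\in\Sigma$.

As $CQ_S\subseteq C$, condition (H2) gives $I(\alpha)\subseteq C$ for every neutral $\alpha$ with $K(\alpha)\ne\emptyset$. If $K(\alpha)=\emptyset$, then $I(\alpha)=0$. ∎

**Lemma 3.** *If $B\subseteq C$, then $A$ is nuclear if and only if $B$ is nuclear.*

*Proof.* Restriction to the summand $E_e=A$ is a \*-homomorphism that maps both $A$ and $C$, and hence $B$, onto $A$. So $A$ is nuclear if $B$ is.

Suppose that $A$ is nuclear. Let $D$ be a C\*-algebra, and let $\sigma$ be an irreducible representation of $B\otimes_{\max}D$ on a Hilbert space $H\neq0$. Write $\sigma(b\otimes d)=\pi(b)\rho(d)$, where $\pi$ and $\rho$ are commuting representations of $B$ and $D$. We claim that
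$$\pi(B)=\pi(A).$$

Fix $b\in B$ and $\varepsilon>0$. Approximate $b$ within $\varepsilon$ by a finite sum of terms $aQ_S$, and pass to the partition generated by the sets $S$ that occur. This gives $P=S_1\sqcup\dots\sqcup S_n$ and $a_1,\dots,a_n\in A$ with
$$\|(b-a_i)Q_{S_i}\|<\varepsilon\qquad(1\le i\le n).$$
Let $J_i$ be the kernel of the \*-homomorphism $x\mapsto xQ_{S_i}$ on $B$. Since $\sum_iQ_{S_i}=1$, we have $J_1\cdots J_n\subseteq\bigcap_iJ_i=0$.

Each subspace $[\pi(J_i)H]$ is invariant under $\pi$ and $\rho$, so it is $0$ or $H$. They cannot all be $H$, since then $H=[\pi(J_1\cdots J_n)H]=0$. Hence $\pi(J_i)=0$ for some $i$, and $\pi$ factors through $x\mapsto xQ_{S_i}$. Since $b-a_i\in B$,
$$\|\pi(b)-\pi(a_i)\|\le\|(b-a_i)Q_{S_i}\|<\varepsilon .$$
As $\pi(A)$ is closed, the claim follows.

Thus $\pi(B)$ is a quotient of $A$, and so is nuclear. For $x\in B\odot D$ we get
$$\|\sigma(x)\|\le\|(\pi\otimes\mathrm{id})(x)\|_{\pi(B)\otimes_{\max}D}=\|(\pi\otimes\mathrm{id})(x)\|_{\pi(B)\otimes_{\min}D}\le\|x\|_{\min}.$$
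Taking the supremum over $\sigma$ gives $\|x\|_{\max}\le\|x\|_{\min}$. ∎

This proves the first assertion of Theorem 1. The remaining step holds for every product system.

**Lemma 4.** *If $G$ is amenable, then $\Lambda$ is an isomorphism, and $\mathcal T$ is nuclear if and only if $B$ is.*

*Proof.* The diagonal compression $\Delta(x)=\bigoplus_sQ_{\{s\}}xQ_{\{s\}}$ fixes neutral monomials and kills all others. It is therefore a conditional expectation $\mathcal T\to B$, so $B$ is nuclear if $\mathcal T$ is.

Let $D$ be a C\*-algebra such that $B\odot D$ has a unique C\*-norm, and put $M=\mathcal T_u\otimes_{\max}D$. We show that
$$\Phi=\Lambda\otimes\mathrm{id}\colon M\to\mathcal T\otimes_{\min}D$$
is injective. Taking $D=\mathbb C$ then shows that $\Lambda$ is an isomorphism. If $B$ is nuclear, every $D$ is allowed, so $\mathcal T$ is nuclear.

Fock covariance of $t$ gives a \*-homomorphism $j\colon B\to\mathcal T_u$ with $\Lambda j=\mathrm{id}_B$. The representation $E_p\ni\xi\mapsto t(\xi)\otimes\lambda_p$ in $\mathcal T_u\otimes_{\max}C_r^*(G)$ is Fock covariant, by way of $b\mapsto j(b)\otimes1$. It therefore extends to $\mathcal T_u$. Tensoring with $D$ and passing to a quotient gives a \*-homomorphism
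$$\delta\colon M\to M\otimes_{\min}C_r^*(G),\qquad\delta(w\otimes d)=w\otimes d\otimes\lambda_g,$$
where $w$ is any monomial in $t$ of degree $g$. The trivial character of $C^*_r(G)$ gives a left inverse, so $\delta$ is injective.

The canonical trace $\tau$ on $C_r^*(G)$ is faithful, and hence so is the positive map $\Theta=(\mathrm{id}\otimes\tau)\delta$. This map fixes $w\otimes d$ if $g=e$ and kills it otherwise. So $\Phi\Theta=(\Delta\otimes\mathrm{id})\Phi$, and the range of $\Theta$ lies in the closure of $j(B)\odot D$. By the choice of $D$, the map $\Phi$ is isometric on that closure. If $\Phi(x)=0$, then $\Phi\Theta(x^*x)=0$, so $\Theta(x^*x)=0$, and so $x=0$. ∎

Lemmas 2, 3 and 4 prove Theorem 1. ∎

**Sources of the ideas.** The identities (1) isolate the computation in [9, Lemma 5.2]. Testing the maximal norm in irreducible representations is the classical way to show that commutative and type I algebras are nuclear [12], and likewise $C(X)$-algebras with nuclear fibres. Here the $Q_S$ need not multiply $B$ into itself, which is why Lemma 3 uses the ideals $J_i$. Lemma 4 is known from the theory of Fell bundles [5, Theorem 20.7 and Proposition 25.10], and its proof is the usual gauge-invariant uniqueness argument.

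## 3. Further consequences

Nothing in this section is needed for Theorem 1.

### Exactness

**Corollary 5.** *If $B\subseteq C$, then $B$ is exact if and only if $A$ is exact.*

*Proof.* Exactness passes to subalgebras, to minimal tensor products and, by Kirchberg's theorem, to quotients [1, §§9.4, 10.2]. We have $A\subseteq B\subseteq C$, and $C$ is a quotient of $A\otimes_{\max}\ell^\infty(P)=A\otimes_{\min}\ell^\infty(P)$. ∎

In [9, Theorem 5.7] this is proved under (H1), (H2) and an additional linear independence condition on the cores. That condition can also be removed using the gluing theorem for exactness in [8].

### Full product systems

In the examples of [9], the inclusion $B\subseteq C$ is easier to check than (H2).

**Corollary 6.** *Assume (H1), and assume that every fibre is full, that is, $[\langle E_p,E_p\rangle]=A$. Then $B\subseteq C$ in each of the following cases:*

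* (a) *$Pp\cap Pq\neq\emptyset$ for all $p,q\in P$.*
* (b) *$P=BS^+(m,n)=\langle u,v\mid uv^m=v^nu\rangle_+$ with $m,n\ge1$.*

*Moreover, $\mathcal T$ is nuclear if and only if $A$ is, in case (a) when $G$ is amenable, and in case (b) always.*

Case (a) includes abelian cancellative monoids. It also includes the $ax+b$-monoid of an integral domain, since
$$(-cb,c)(b,a)=(0,ac)=(-ad,a)(d,c).$$
Both kinds embed in solvable groups, so (a) gives the nuclearity conclusions of [9, Theorems 6.2 and 6.4]. Case (b) gives that of [9, Theorem 6.6] without the assumption $\gcd(m,n)=1$.

*Proof.* Put $X_p=\{L_\xi:\xi\in E_p\}$ and $Y_{p,q}=[X_p^*CX_q]$, which contains $X_p^*X_q$. The identities (1) use only (H1). Together with fullness, they give
$$C=[X_r^*X_rCX_r^*X_r]\subseteq[X_r^*CX_r]\subseteq C .$$
Since $X_{rp}=[X_rX_p]$ and $X_qX_q^*\subseteq C$, it follows that
$$Y_{p,p}=C,\qquad Y_{rp,rq}=Y_{p,q},\qquad Y_{p,q}Y_{q,r}\subseteq Y_{p,r}.\tag{2}$$

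(a) Given $p,q,p',q'\in P$, choose $r,r'\in P$ with $rq=r'p'$. By (2),
$$Y_{p,q}Y_{p',q'}=Y_{rp,rq}Y_{r'p',r'q'}\subseteq Y_{rp,r'q'},$$
and $(rp)^{-1}r'q'=p^{-1}q\,p'^{-1}q'$. By induction, every monomial of degree $g$ lies in some $Y_{p,q}$ with $p^{-1}q=g$. For $g=e$ this space is $C$. Now apply Lemmas 3 and 4.

(b) We first embed $P$ in a solvable group, by a variant of the Magnus embedding. We claim no novelty for the existence of such an embedding: compare [2, Remark 7.6] and the account in [4].

Let $\Gamma=\mathbb Q\rtimes\mathbb Z$, where $1\in\mathbb Z$ acts by multiplication by $n/m$. Put $\bar u=(0,1)$, $\bar v=(1,0)$ and $N=\langle\bar v^n\rangle$. The assignments
$$u\mapsto(1_N,\bar u),\qquad v\mapsto(0,\bar v)$$
in the solvable group $\big(\bigoplus_{\Gamma/N}\mathbb Z\big)\rtimes\Gamma$ respect the defining relation. Here $1_N$ is the basis vector at the coset $N$.

Using the relation, write an element of $P$ as $v^{j_1}u\cdots v^{j_l}uv^k$ with $0\le j_i<n$ and $k,l\geq0$. Its image determines $l$, and determines $k$ if $l=0$. If $l>0$, the first coordinate of the image is a sum of $l$ basis vectors, of which the $i$th is at a coset contained in $\mathbb Q\times\{i-1\}$. The first coset is $(j_1+n\mathbb Z)\times\{0\}$, which determines $j_1$. Cancelling $v^{j_1}u$ and inducting shows that the map is injective. It factors through the group $BS(m,n)$ with the same presentation, so $P$ embeds in that group too.

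The algebra $B$ does not depend on the ambient group. Indeed, a nonzero monomial maps some $E_s$ nontrivially into some $E_{s'}$, and it is neutral exactly when $s=s'$. By Lemmas 3 and 4, it therefore suffices to prove $B\subseteq C$ with $G=BS(m,n)$.

By (2), the space $Z_k=Y_{v^i,v^j}$ depends only on $k=j-i$. Moreover $Z_0=C$ and $Z_kZ_{k'}\subseteq Z_{k+k'}$. For $k=j-i$ we have
$$[X_u^*Z_{nk}X_u]=Y_{v^{ni}u,\,v^{nj}u}=Y_{uv^{mi},\,uv^{mj}}=Z_{mk},\tag{3}$$
and hence
$$X_uZ_{mk}X_u^*\subseteq[X_uX_u^*Z_{nk}X_uX_u^*]\subseteq[Z_0Z_{nk}Z_0]\subseteq Z_{nk}.\tag{4}$$

Expand the letters of a neutral word $\alpha$ in the generators. Writing $X_u^{-1}$ for $X_u^*$, we obtain
$$I(\alpha)\subseteq[Z_{k_0}X_u^{\epsilon_1}Z_{k_1}\cdots X_u^{\epsilon_l}Z_{k_l}],\qquad v^{k_0}u^{\epsilon_1}v^{k_1}\cdots u^{\epsilon_l}v^{k_l}=e,$$
with each $\epsilon_i=\pm1$. If $l>0$, Britton's lemma [11, §IV.2] says that this group word contains a subword $u^{-1}v^{nk}u$ or $uv^{mk}u^{-1}$ with $k\in\mathbb Z$. Then (3) or (4) reduces $l$ by two. By induction, $I(\alpha)\subseteq Z_0=C$. ∎
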